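# Closed curves and the Mather quotient: a short proof of the Fathi–Figalli–Rifford theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fathi, Figalli and Rifford proved that the Mather quotient of a Tonelli Hamiltonian has zero one-dimensional Hausdorff measure in dimensions one and two, and also in dimension three if the Hamiltonian is $C^{3,1}$. We give a short proof from the definitions, under the same hypotheses. It rests on one inequality for the action of closed curves and a count of cubes. It uses no minimizers, no flow and no Hamilton–Jacobi theory. The same inequality recovers their bound for the stationary part of the quotient and improves their bound for the periodic part.

## 1. Introduction

Let $M$ be a connected, complete Riemannian manifold of dimension $n$, without boundary and not necessarily compact. Let $H:T^*M\to\mathbb R$ be a Tonelli Hamiltonian. This means that $H$ is $C^2$ and that:

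- $\partial_p^2H$ is positive definite;
- $H(x,p)-R\|p\|$ is bounded below on $T^*M$, for every $R\ge0$;
- $H$ is bounded above on $\{\|p\|\le R\}$, for every $R\ge0$.

The Lagrangian $L(x,v)=\max_p\,(p\cdot v-H(x,p))$ has the same properties. The regularity classes $C^{k,1}$ are understood locally.

Subtracting a constant from $H$, we assume that its Mañé critical value is $0$. Curves are absolutely continuous, and the action of a curve $\gamma$ is $S(\gamma)=\int L(\gamma,\dot\gamma)\,dt$. Let $h_t(x,y)$ be the infimum of the actions of curves from $x$ to $y$ of duration $t$. Put
$$
h(x,y)=\liminf_{t\to\infty}h_t(x,y),\qquad 
\mathcal A=\{x: h(x,x)=0\},\qquad 
\delta(x,y)=h(x,y)+h(y,x).
$$
Then $\delta$ is a pseudometric on the projected Aubry set $\mathcal A$. The associated metric space is the *Mather quotient*. Hausdorff measures $\mathcal H^s$ of subsets of $\mathcal A$ always refer to $\delta$. They are unchanged by passing to the quotient.

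**Theorem A** (Fathi–Figalli–Rifford [FFR, Theorem 1.1]). *If $n\le2$, or if $n=3$ and $H$ is $C^{3,1}$, then $\mathcal H^1(\mathcal A)=0$.*

### Previous work

Mather [M2] proved that the quotient is totally disconnected in dimension two, and for kinetic energies in dimension three. Sorrentino [S] proved total disconnectedness in all dimensions for sufficiently smooth mechanical Lagrangians. Mather's examples [M3] show that $C^{3,1}$ cannot be replaced in Theorem A by $C^{3,\alpha}$ with $\alpha<1$. For applications of Theorem A, see [FFR], [Be] and the recent paper [TY].

The only proof of Theorem A known to me is the original one. It uses:

1. Mather's estimate $\delta(x,y)\le C\,d(x,y)^2$ for $x\in\mathcal A$ [M1];
2. the invariance and Lipschitz graph property of the lifted Aubry set, and Dias Carneiro's theorem on its energy;
3. a representation of $\delta$ by $C^1$ critical subsolutions, which depends on the Fathi–Siconolfi theorem [FS];
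4. the Morse–Norton decomposition of an arbitrary set [Mo, N];
5. a lemma of Ferry [Fe, Ba], proved in [FFR] with Lebesgue's density theorem and Vitali's covering theorem.

### What is new

Sections 2–4 prove Theorem A without quoting any of these results. We replace $\delta$ by the infimum $D(x,y)$ of the actions of closed curves of duration at least one through $x$ and $y$. This function satisfies
$$D(x,y)\le 4D(x,x)+K|x-y|^2$$
locally, *both on and off the Aubry set*, and $D(x,x)\le L(x,0)$. These two inequalities replace items 1 and 3.

Item 2 is replaced by the observation that a loop of small action must leave a small box around any point where $L(x,0)>0$. Item 4 is replaced by asking whether one Hessian vanishes. Item 5 is proved by counting cubes. The analytic tools that remain are Taylor's formula and the implicit function theorem.

Section 5 is not needed for Theorem A. It applies the same inequality to the two companion theorems of [FFR]. Let $\mathcal A^0$ and $\mathcal A^{\rm per}$ be the projections to $M$ of the fixed points and of the nonconstant periodic orbits in the lifted Aubry set.

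**Theorem B.**

1. *If $x\mapsto L(x,0)$ is $C^{k,1}$, then $\mathcal H^{2n/(k+3)}(\mathcal A^0)=0$.*
2. *If $n\ge2$ and $H$ is $C^{k,1}$ with $k\ge2$, then $\mathcal H^{2(n-1)/(k+3)}(\mathcal A^{\rm per})=0$.*

Part 1 is [FFR, Theorem 1.2]. Part 2 improves the exponent $8n/(k+8)$ of [FFR, Theorem 1.4] and appears to be new. It gives $\mathcal H^1(\mathcal A^{\rm per})=0$ for $k\ge\max(2,2n-5)$, in place of $k\ge 8n-8$. For $n\ge4$ this threshold is sharp on the Hölder scale.

### Borrowed ideas

The function $D$ is a variant of the symmetrized Mañé potential. The symmetric perturbation in Lemma 2 is the usual proof of semiconcavity, and [FFR] already notes that semiconcavity and $\delta\ge0$ imply Mather's estimate. The chaining in Lemma 3 comes from the known proofs of Ferry's lemma. The reduction to surfaces is Mather's idea [M2]. Sorting points by order of vanishing is the classical Morse–Sard device, also used in [S]. Its form for nonnegative $C^{3,1}$ functions is familiar from Fefferman and Phong [FP].

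## 2. Closed curves

We may assume $\mathcal A\ne\emptyset$. Then **every closed curve has nonnegative action**. Otherwise we could travel from a point $x\in\mathcal A$ to a closed curve of negative action, go around it many times and return, obtaining $h(x,x)=-\infty$.

Call a closed curve a *loop* if its duration is at least $1$. For $x,y\in M$ define
$$
D(x,y)=\inf\{S(\gamma):\gamma\text{ is a loop through }x\text{ and }y\},
\qquad V(x)=L(x,0).
$$
The function $D$ is finite and symmetric. It satisfies the triangle inequality, since two loops can be concatenated at a common point. Moreover,
$$
0\le D(x,x)\le D(x,y),\qquad D(x,x)\le V(x), \tag{1}
$$
where the last inequality comes from the constant loop of duration $1$. In particular, $V\ge0$.

**Lemma 1.** *We have $\mathcal A=\{x:D(x,x)=0\}$, and $D=\delta$ on $\mathcal A\times\mathcal A$.*

*Proof.* Joining long curves from $x$ to $y$ and from $y$ to $x$ gives $D\le\delta$. Hence $D(x,x)=0$ on $\mathcal A$. Conversely, if $D(x,x)=0$, go $j$ times around a loop through $x$ of action at most $j^{-2}$. Letting $j\to\infty$ gives $h(x,x)=0$.

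Let $x,y\in\mathcal A$ be distinct. Cut a loop $\gamma$ through them into an arc from $x$ to $y$ and an arc from $y$ to $x$. Since $h(x,x)=0$, each arc can be given arbitrarily long duration, at arbitrarily small extra cost, by attaching a closed curve at $x$. Thus $\delta(x,y)\le S(\gamma)$. ∎

We now work in a chart that identifies an open subset of $M$ with all of $\mathbb R^n$. Let $B=(0,1)^n$, and let $|\cdot|$ denote the maximum norm. Countably many such cubes $B$ cover $M$.

**Lemma 2.** *There is a constant $K$ such that*
$$
D(x,y)\le4D(x,x)+K|x-y|^2\qquad\text{for all }x,y\in B.
$$

*Proof.* First we show that loops of bounded speed suffice. The Lagrangian is uniformly superlinear and is bounded above on unit vectors. So there is $R\ge1$ such that
$$\|v\|\,L(x,v/\|v\|)\le L(x,v)\qquad\text{whenever }\|v\|>R.$$
Given a loop $\gamma$, set $\omega=\|\dot\gamma\|$ where $\|\dot\gamma\|>R$, and $\omega=1$ elsewhere. Reparametrize $\gamma$ by the time $\int_0^t\omega$. Its duration does not decrease, its speed becomes at most $R$, and its action becomes $\int \omega L(\gamma,\dot\gamma/\omega)\,dt\le S(\gamma)$.

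Now let $\gamma$ be a loop through $x$, of duration $T\ge1$ and speed at most $R$. Traverse it twice, on $[-T,T]$, with $\gamma(0)=\gamma(\pm T)=x$. There is $\tau\in(0,1)$, depending only on $R$ and the chart, such that $\gamma(t)\in[-1,2]^n$ for $|t|\le\tau$. Define two loops on $[-T,T]$ by
$$
\gamma_\pm(t)=\gamma(t)\pm\Big(1-\frac{|t|}{\tau}\Big)(y-x)\quad\text{for }|t|\le\tau,
$$
and $\gamma_\pm=\gamma$ elsewhere.

On $[-\tau,\tau]$, all positions and velocities lie in a fixed ball of $\mathbb R^{2n}$, on which the second derivatives of $L$ are bounded. The first-order terms in Taylor's formula cancel, so
$$
S(\gamma_+)+S(\gamma_-)\le 4S(\gamma)+K|x-y|^2 .
$$
Here $S(\gamma)$ is the action of one traversal, and $K$ is independent of $\gamma,x,y$. The loop $\gamma_+$ passes through $x$ and $y$, and $S(\gamma_-)\ge0$. Take the infimum over $\gamma$. ∎

Suppose that $x$ and $y$ are joined by a path in $B$ of length at most $\lambda$, along which $D(z,z)\le w$. Cut the path into $N$ pieces of equal length. Lemma 2 and the triangle inequality give
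$$
D(x,y)\le 4Nw+\frac{K\lambda^2}{N}\qquad\text{for every integer }N\ge1. \tag{2}
$$

## 3. Counting cubes

**Lemma 3** (Ferry's lemma). *Let $\rho$ be a pseudometric on a set $E\subset\mathbb R^m$, $m\ge1$. If $\rho(x,y)\le C|x-y|^q$ with $q>1$, then $\mathcal H^{m/q}(E,\rho)=0$.*

*Proof.* We may assume $E\subset[0,1)^m$ and $C=1$. Fix an integer $N\ge2$, and repeatedly divide $[0,1)^m$, cutting each cube into $N^m$ equal half-open children. Let $v_j$ be the total volume of the cubes of side $r=N^{-j}$ that meet $E$. The sequence $v_j\in[0,1]$ is nonincreasing, so $v_j-v_{j+1}\to0$.

Call such a cube $Q$ *full* if all its children meet $E$. In a full cube, any two points of $E$ are joined by a chain in $E$ with at most $N$ steps, each of length at most $2r/N$. Indeed, we can move between touching children, with diagonal moves allowed. Hence
$$\operatorname{diam}_\rho(E\cap Q)\le N(2r/N)^q.$$

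For the other cubes we use $\operatorname{diam}_\rho(E\cap Q)\le r^q$. Each of them has a child that misses $E$, so their total volume is at most $N^m(v_j-v_{j+1})$. Therefore
$$
\sum_Q\big(\operatorname{diam}_\rho(E\cap Q)\big)^{m/q}
\le 2^mN^{m/q-m}+N^m(v_j-v_{j+1}).
$$
All the diameters are at most $N^{-jq}$. Let $j\to\infty$, and then $N\to\infty$. ∎

## 4. Proof of Theorem A

Call a subset of $\mathcal A$ *null* if its $\mathcal H^1$ measure is zero. It suffices to show that $\mathcal A\cap B$ is null.

By Lemmas 1 and 2, $\delta(x,y)\le K|x-y|^2$ on $\mathcal A\cap B$. Applying Lemma 3 with $m=q=2$ in local Lipschitz parametrizations gives:

> $(*)$ If $\Sigma\subset B$ is a $C^1$ submanifold of dimension at most two, then $\mathcal A\cap\Sigma$ is null.

For $n\le2$, take $\Sigma=B$, and the proof is complete.

Let $n=3$ and $H\in C^{3,1}$. We have $V(x)=-H(x,p(x))$, where $p(x)$ is the solution of $\partial_pH(x,p)=0$. By the implicit function theorem, $p(\cdot)$ is $C^{2,1}$. So is $dV=-\partial_xH(x,p(x))$, and hence $V$ is $C^{3,1}$.

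We split $\mathcal A\cap B$ into three sets and show that each is null.

**(a) Points where $V(x)>0$.** Fix such a point $x$ and the constant covector $p=p(x)$. Since $H(x,p)<0$, there are $\varepsilon>0$ and a closed box $Q\subset B$, with rational vertices and with $x$ in its interior, such that $H(\cdot,p)\le-\varepsilon$ on $Q$. Every loop contained in $Q$ satisfies
$$
S(\gamma)\ge\int\big(p\cdot\dot\gamma-H(\gamma,p)\big)\,dt\ge\varepsilon .
$$
But $D(x,x)=0$, so there are loops through $x$ with action tending to zero. They must eventually meet $\partial Q$. This gives points $y_j\in\partial Q$ with $D(x,y_j)\to0$. Passing to a subsequence, assume $y_j\to y\in\partial Q$. By Lemma 2 and (1),
$$
D(x,y)\le D(x,y_j)+D(y_j,y)\le5D(x,y_j)+K|y_j-y|^2\longrightarrow0 .
$$
Thus $y\in\mathcal A$ and $\delta(x,y)=0$. So the class of $x$ in the quotient has a representative on a plane where one coordinate is a rational constant. There are countably many such planes, and $(*)$ applies to each.

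**(b) Points where $V(x)=0$ and $d^2V(x)\neq0$.** Since $V\ge0$, we have $dV(x)=0$. Hence $x$ lies on one of the three $C^1$ surfaces
$$
\{z\in B:\ \partial_iV(z)=0,\ d(\partial_iV)(z)\ne0\},\qquad i=1,2,3.
$$
Again $(*)$ applies.

**(c) Points where $V(x)=0$ and $d^2V(x)=0$.** Since $V\ge0$, the linear and cubic Taylor terms at $x$ also vanish. Thus $V(z)\le C|z-x|^4$ for $z\in B$, with $C$ independent of $x$.

Let $x\neq y$ be two such points, and put $r=|x-y|<1$. By (1), $D(z,z)\le Cr^4$ on the segment $[x,y]$. Taking $N=\lceil1/r\rceil\le 2/r$ in (2) gives
$$
\delta(x,y)\le(8C+K)\,|x-y|^3 .
$$
Lemma 3 with $m=q=3$ shows that this set is null too.

This proves Theorem A. ∎

## 5. Stationary and periodic points in any dimension

Theorem B concerns the Hamiltonian flow $\phi_t$ and the lifted Aubry set $\tilde{\mathcal A}\subset T^*M$. Write $\pi:T^*M\to M$ for the projection. In this section only, we use two standard facts; see [M1], [Fa] and the summary in [FFR, §§2.1–2.2].

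- **(F1)** The set $\tilde{\mathcal A}$ is invariant under $\phi_t$ and is the graph of a locally Lipschitz section over $\mathcal A$.
- **(F2)** Its orbits project exactly to the curves $\gamma:\mathbb R\to M$ such that $S(\gamma|_{[s,t]})=u(\gamma(t))-u(\gamma(s))$ for all $s<t$ and all critical subsolutions $u$. In particular, its closed orbits correspond exactly to the closed curves of action zero.

For general $k$, cases (b) and (c) are replaced by the following version of Morse's decomposition [Mo, N]. The proof is Morse's induction.

**Lemma 4.** *Let $U\subset\mathbb R^m$ be open, and let $F:U\to\mathbb R^l$ be $C^{k,1}$, $k\ge0$. Then $F^{-1}(0)$ is a countable union of sets $E$ with the following property. For some constant $C=C(E)$, any $a,b\in E$ are joined by a path in $U$ of length at most $C|a-b|$, along which $|F|\le C|a-b|^{k+1}$.*

*Proof.* Induct on $m+k$, for all $l$ simultaneously. The case $m=0$ is trivial. If $k=0$, cover $U$ by countably many closed cubes contained in $U$ and use segments.

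Let $m,k\ge1$. For the zeros of $F$ at which $dF=0$, apply the induction hypothesis to the $C^{k-1,1}$ map $dF$. Along the resulting paths, $|dF|\le C|a-b|^k$. Integrating from $F(a)=0$ gives the required bound on $F$.

Near any other zero, some component of $F$ has nonzero differential. The nearby zeros therefore lie on a hypersurface, parametrized by a bi-Lipschitz $C^{k,1}$ map $g$ from an open cube in $\mathbb R^{m-1}$ into $U$. Apply the induction hypothesis to $F\circ g$, and transport the sets and paths by $g$. Countably many such neighbourhoods suffice. ∎

**Lemma 5.** *Let $U\subset\mathbb R^m$ be open, let $\psi:U\to B$ be Lipschitz, and let $W:U\to\mathbb R$ be $C^{k,1}$, $k\ge1$. Suppose that $D(\psi(a),\psi(a))\le W(a)$ on $U$. Then $W^{-1}(0)$ is a countable union of sets on each of which, for some constant $C$,*
$$
D(\psi(a),\psi(b))\le C|a-b|^{(k+3)/2}.
$$

*Proof.* Apply Lemma 4 to $W$, and subdivide the resulting sets so that their diameters are at most $1$. Let $a\ne b$ lie in one of them, and put $r=|a-b|$. Applying (2) to the image under $\psi$ of the path from $a$ to $b$ gives
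$$
D(\psi(a),\psi(b))\le C\big(Nr^{k+1}+r^2/N\big).
$$
Take $N=\lceil r^{(1-k)/2}\rceil$. ∎

### Proof of Theorem B(1)

Since $V$ is $C^2$, we may assume $k\ge1$. By (F2), $\mathcal A^0=V^{-1}(0)$. Apply Lemma 5 with $U=B$, $\psi=\mathrm{id}$ and $W=V$. Then apply Lemma 3 with $m=n$ and $q=(k+3)/2$. ∎

### Proof of Theorem B(2)

We apply Lemma 5 to the action of closed broken extremals.

*Reduction to a transversal.* The projection of a nonconstant periodic orbit is nonconstant. It therefore crosses transversally one of the countably many hypersurfaces $\Sigma=B\cap\{x_i=\text{a rational constant}\}$. If the orbit lies in $\tilde{\mathcal A}$, then by (F2) all points of its projection are at $\delta$-distance zero from each other.

Fix $\Sigma$. Let $P$ be the set of pairs $(\xi,T)\in\tilde{\mathcal A}\times(1,\infty)$ such that $\phi_T\xi=\xi$ and the projected orbit crosses $\Sigma$ transversally at time $0$. The period $T$ need not be minimal. By second countability, it suffices to find, for each $(\xi_*,T_*)\in P$, a neighbourhood $P'$ in $P$ such that
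$$E=\{\pi\xi:(\xi,T)\in P'\}\subset\Sigma$$
has zero $\mathcal H^{2(n-1)/(k+3)}$ measure.

If $P'$ is small, then $\xi$ is a Lipschitz function of $x=\pi\xi\in E$, by (F1). So is $T$, by the implicit function theorem applied to the condition $\pi\phi_T\xi\in\Sigma$.

*Broken extremals.* The flow is $C^{k-1,1}$. In coordinates, the derivative of $\pi\phi_\tau$ along the fibre is $\tau\,\partial_p^2H+o(\tau)$, uniformly on compact sets. Fix a large integer $J$ and put $\tau_*=T_*/J$. Then
$$
(\eta,\tau)\longmapsto(\pi\eta,\ \pi\phi_\tau\eta,\ \tau)
$$
is a local $C^{k-1,1}$ diffeomorphism at each point $(\phi_{i\tau_*}\xi_*,\tau_*)$, $0\le i<J$.

Thus the orbit segments near the $i$-th segment of the given orbit are parametrized by their endpoints $y,y'\in M$ and their duration $\tau$. Let $S_i(y,y',\tau)$ be their action. The first variation formula reads
$$
dS_i=p'\,dy'-p\,dy-H(y,p)\,d\tau,
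$$
where $p,p'$ are the initial and final momenta. These coefficients are $C^{k-1,1}$, so $S_i$ is $C^{k,1}$.

Define
$$
W(y_0,\dots,y_{J-1},\tau)=\sum_{i=0}^{J-1}S_i(y_i,y_{i+1},\tau),\qquad y_J=y_0,
$$
on a coordinate neighbourhood $U\subset\mathbb R^{nJ+1}$ of the point representing the given orbit. Choose $U$ so small that $y_0\in B$ and $J\tau>1$ on it. Each value of $W$ is the action of a loop through $y_0$, so $D(y_0,y_0)\le W$. Hence Lemma 5 applies, with $\psi$ the projection onto $y_0$.

*Conclusion.* For small $P'$, the map
$$
x\longmapsto a(x)=\big(x,\ \pi\phi_{T/J}\xi,\ \dots,\ \pi\phi_{(J-1)T/J}\xi,\ T/J\big)
$$
is Lipschitz from $E$ to $U$. The loop represented by $a(x)$ is the projected periodic orbit itself, so $W(a(x))=0$ by (F2). Therefore $E$ is a countable union of sets on each of which
$$
\delta(x,y)\le C|a(x)-a(y)|^{(k+3)/2}\le C'|x-y|^{(k+3)/2}.
$$
Since $E\subset\Sigma$, Lemma 3 with $m=n-1$ completes the proof. ∎

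### Sharpness of the periodic threshold

Let $n\ge4$ and $0<\alpha<1$. Mather [M3] constructed a Tonelli Lagrangian $L_0$ of class $C^{2n-5,\alpha}$ on $\mathbb T^{n-1}$ whose Aubry set consists of fixed points and whose Mather quotient is isometric to a nondegenerate interval. Normalize its critical value to zero, and put
$$
L=L_0+\tfrac12(\dot\theta-1)^2\qquad\text{on }\mathbb T^{n-1}\times\mathbb T .
$$
Its Hamiltonian $H_0+\frac12p_\theta^2+p_\theta$ is $C^{2n-5,\alpha}$ and also has critical value zero.

For every $x$ in the projected Aubry set of $L_0$, the loop $t\mapsto(x,t)$ has action zero. By (F2), it lies in $\mathcal A^{\rm per}$. Projecting a loop to $\mathbb T^{n-1}$ does not increase its action. By Lemma 1, the projection therefore induces a $1$-Lipschitz map from $(\mathcal A^{\rm per},\delta)$ onto an interval, and $\mathcal H^1(\mathcal A^{\rm per})>0$.

Thus $C^{2n-5,1}$ regularity forces $\mathcal H^1(\mathcal A^{\rm per})=0$, while $C^{2n-5,\alpha}$ regularity with $\alpha<1$ does not.
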